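\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hd}{\mathbb{H}^d}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\pagestyle{plain}

\title{A short proof of quasi-invariance for horospherically invariant Radon measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

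\begin{abstract}
Landesberg and Lindenstrauss proved that an ergodic, horospherically invariant Radon measure on $\SO^+(d,1)/\Gamma$ is quasi-invariant under a specific conjugate of each hyperbolic element arising as a limit of stabilizers along a typical geodesic ray, provided the ray does not end at the attracting fixed point of that element. We give a short proof of their theorem, for every discrete $\Gamma$ and every $d\ge2$. It uses no ergodic theorem, and its only covering argument is Vitali's lemma for finitely many balls.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $\Gamma$ be a discrete subgroup of $G=\SO^+(d,1)$, $d\geq 2$, and let $\mu$ be a non-zero Radon measure on $X=G/\Gamma$ which is invariant and ergodic under a horospherical subgroup $U$. We ask which elements of the normalizer of $U$ preserve the measure class of $\mu$.

For geometrically finite $\Gamma$ such measures were classified by Burger \cite{Burger}, Roblin \cite{Roblin} and Winter \cite{Winter}. On geometrically infinite quotients there can be many more of them, and classification proceeds through quasi-invariance, which relates $\mu$ to a conformal measure on the sphere at infinity. Quasi-invariance under the geodesic flow was obtained by Ledrappier and Sarig \cite{LS} for regular covers of finite area surfaces, and by Sarig \cite{Sarig} for weakly tame surfaces. It can fail even for conservative measures, as Dal'Bo, Farre, Landesberg and Minsky \cite{DFLM} have shown.

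Landesberg and Lindenstrauss \cite{LL} found a criterion that applies to every $\Gamma$, stated below as Theorem~\ref{thm:main}. The following is a typical application.

\begin{cor}[{\cite[Cor.~1.2]{LL}}]\label{cor:inj}
Suppose that the non-trivial elements of $\Gamma$ are hyperbolic, with translation lengths bounded away from $0$. Then $\mu$ is quasi-invariant under a hyperbolic element normalizing $U$, or else the injectivity radius tends to infinity along the backward geodesic ray of $\mu$-a.e.\ point.
\end{cor}

The proof of the criterion in \cite{LL} uses Hochman's ratio ergodic theorem and his multiparameter Chacon--Ornstein lemma \cite{Hochman}, the Besicovitch covering theorem, and a further covering argument which bounds the overlaps among displaced balls of different sizes. Landesberg, Lee, Lindenstrauss and Oh \cite[Thm.~4.1]{LLLO} extended the criterion to products of rank one groups. They replace the ergodic theorem by a ratio maximal inequality, and retain the Besicovitch property and an additional overlap estimate. More recently, Choi and Kim \cite{CK1,CK2} proved quasi-invariance in a wide range of spaces by a geometric method free of ergodic theorems and of Besicovitch coverings. They assume recurrence, for $\Gamma$ or for a group containing it as a normal subgroup, which Theorem~\ref{thm:main} does not.

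We give a direct proof of the full criterion. Two of its ideas are taken from \cite{LL}. One is to use a stabilizer to match two long pieces of a $U$-orbit, an idea attributed there to Ratner \cite{Ratner}. The other is to push the visits of an orbit to a compact set towards an attracting fixed point. In \cite{LL} this is done with a fixed power of a hyperbolic element, which moves a small ball to another location, and it is the overlaps of these images that are hard to control. Here the power depends on the point. This lets us fold a large ball, repelling fixed point included, into a small part of \emph{itself}. Disjoint balls then have disjoint images, and there are no overlaps to count.

\subsection{Statement of the Main Results}

We use the following subgroups of $G$:
\begin{itemize}[leftmargin=*]
\item $A=\{a_t\}_{t\in\R}$, whose left action on $X$ is the frame flow;
\item $K\cong\SO(d)$, and the centralizer $M$ of $A$ in $K$;
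\item $U=\{u(s)\}_{s\in\R^{d-1}}$, where $a_tu(s)a_{-t}=u(e^ts)$;
\item the opposite horospherical subgroup $N$, and $P=NMA$.
\end{itemize}
Identify $\Hd=K\backslash G$ with the upper half-space $\R^{d-1}\times(0,\infty)$ by
\begin{equation}\label{eq:model}
Ka_tu(s)\longleftrightarrow (s,e^{-t}).
\end{equation}
The group $G$ acts on the right, $z\mapsto z.g$, on $\Hd$ and on its boundary $\R^{d-1}\cup\{\infty\}$. The element $u(s)$ translates by $s$, and $ma_\tau\in MA$ acts as $e^{-\tau}O_m$, with $O_m$ a rotation about the vertical axis. The elements of $N$ are the conjugates of horizontal translations by the inversion $\iota(z)=z/|z|^2$. The stabilizer of $0$ is $P$, and the derivative of $nma_\tau$ at $0$ is $e^{-\tau}O_m$. Thus
\[ P_+=\{nma_\tau : n\in N,\ m\in M,\ \tau>0\} \]
is the set of hyperbolic (i.e.\ loxodromic) elements with attracting fixed point~$0$.

\begin{dfn}
If $g\in G$ is hyperbolic with attracting fixed point $b_g\neq\infty$, put
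\[ \hat g=u(b_g)\,g\,u(-b_g)\in P_+ , \]
and let $\alpha(g)$ be the $MA$-component of $\hat g$. For all other $g$ put $\alpha(g)=e$.
\end{dfn}

This is the map $\alpha$ of \cite{LL}. There $\alpha(g)=a'$ means that $u_0g=n_0a'u_0$ for some $u_0\in U$ and $n_0\in N$, with $u\mapsto (a')^{-1}ua'$ contracting $U$; in other words, $u_0gu_0^{-1}=n_0a'\in P_+$. Attracting fixed points persist under perturbation, so $g\mapsto b_g$ and $g\mapsto\hat g$ are continuous maps defined on an open subset of $G$.

For $x=g\Gamma$ let $\Gamma_x=g\Gamma g^{-1}$ be its stabilizer, and put
\[ \cS_x=\bigcap_{T\in\N}\overline{\bigcup_{t\ge T}\Gamma_{a_{-t}x}}. \]
This closed set is stable under taking powers. As noted in \cite{LL}, it is almost surely independent of $x$. Indeed, for open $W\subset G$ the set
\begin{equation}\label{eq:Y}
Y_T(W)=\{x\in X:\ \Gamma_{a_{-t}x}\cap W\ne\emptyset\text{ for some }t\ge T\}
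\end{equation}
is open. If the open sets $W_i$ exhaust $W$ and have compact closures in $W$, then $\{x:\cS_x\cap W\neq\emptyset\}=\bigcup_i\bigcap_{T\in\N}Y_T(W_i)$. This Borel set is $U$-invariant because $a_{-t}u(s)a_t\to e$, so it is null or conull. Letting $W$ run over a countable base, we get a closed set $\cS_\mu$ with $\cS_x=\cS_\mu$ for $\mu$-a.e.\ $x$.

Let $H_\mu$ be the group of all $\ell\in MA$ with $\ell.\mu\sim\mu$.

\begin{thm}[{Landesberg--Lindenstrauss \cite[Thm.~1.3]{LL}}]\label{thm:main}
For every discrete subgroup $\Gamma<G$ and every $U$-invariant ergodic Radon measure $\mu$ on $G/\Gamma$,
\[ \alpha(\cS_x)\subseteq H_\mu\quad\text{for $\mu$-a.e.\ }x. \]
Equivalently, $\alpha(\cS_\mu)\subseteq H_\mu$.
\end{thm}

We first treat the elements of $\cS_\mu\cap P_+$. The general case reduces to this one by the following property of $\cS_\mu$.

\begin{prop}\label{prop:recenter}
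If $h\in\cS_\mu$ is hyperbolic and $b_h\ne\infty$, then $\hat h\in\cS_\mu$.
\end{prop}

\subsection{Structure of the Paper}
In \S\ref{sec:special} we prove a comparison lemma and the special case. The folding map is constructed in \S\ref{sec:fold}. Proposition~\ref{prop:recenter} and Theorem~\ref{thm:main} are proved in \S\ref{sec:proof}, and Corollary~\ref{cor:inj} is recovered in \S\ref{sec:cor}.

\section{Special Case of Theorem \ref{thm:main}}\label{sec:special}

Let $B_r$ be the open ball of radius $r$ about $0$ in $\R^{d-1}$. For a Borel set $E\subset X$ put
\[ \theta_E(x,r)=\Leb\{s\in B_r:\ u(s)x\in E\}. \]
This function is Borel in $x$ and continuous in $r$. Since $\mu$ is $U$-invariant,
\begin{equation}\label{eq:fubini}
\int\theta_E(x,r)\,d\mu(x)=\Leb(B_r)\,\mu(E).
\end{equation}
Recall Vitali's lemma \cite[Lemma~7.3]{Rudin}: a finite family of balls has a disjoint subfamily which covers the union of the whole family once its radii are tripled. We transfer it to $X$ by the classical argument of Wiener \cite{Wiener} and Calder\'on \cite{Calderon}; compare the ratio maximal inequality in \cite[\S3]{LLLO}.

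\begin{lemma}\label{lem:compare}
Let $C,\Omega\subset X$ be Borel sets and let $c>0$. Suppose that for $\mu$-a.e.\ $x\in C$ there is $r>0$ with
\begin{equation}\label{eq:hyp}
\theta_C(x,3r)\le c\,\theta_\Omega(x,r).
\end{equation}
Then $\mu(C)\le c\,\mu(\Omega)$.
\end{lemma}

\begin{proof}
Let $C_k$ be the Borel set of $x\in C$ for which \eqref{eq:hyp} holds with some $r\in[1/k,k]$. Fix $x\in X$ and $L>0$, and let $S$ be a compact subset of $\{s\in B_L:u(s)x\in C_k\}$. For each $s\in S$ choose $r_s\le k$ satisfying \eqref{eq:hyp} at the point $u(s)x$. Finitely many of the balls $s+B_{r_s}$ cover $S$, and among these there are disjoint balls $s_i+B_{r_i}$ whose triples cover $S$. Hence
\[ \Leb(S)\le\sum_i\theta_C(u(s_i)x,3r_i)\le c\sum_i\theta_\Omega(u(s_i)x,r_i)\le c\,\theta_\Omega(x,L+k). \]
Taking the supremum over $S$ gives $\theta_{C_k}(x,L)\le c\,\theta_\Omega(x,L+k)$ for all $x$. By \eqref{eq:fubini}, $\mu(C_k)\le c\,(1+k/L)^{d-1}\mu(\Omega)$. Let $L\to\infty$ and then $k\to\infty$.
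\end{proof}

The orbit matching in the next proof is that of \cite[\S2]{LL}.

\begin{prop}[Special case]\label{prop:special}
If $p\in\cS_\mu\cap P_+$, then $\alpha(p)\in H_\mu$.
\end{prop}

\begin{proof}
Write $\ell=\alpha(p)=ma_\tau$. For $k\geq1$ we have $p^k\in\cS_\mu\cap P_+$ and $\alpha(p^k)=\ell^k$, and a group containing $\ell^k$ for all large $k$ contains $\ell$. We may therefore assume $e^{-\tau}<1/4$. Put $c=2e^{(d-1)\tau}$.

Let $C\subset X$ be compact and let $\Omega\supset\ell^{-1}C$ be open. Choose a neighborhood $W$ of $\ell$ in $G$ with $W^{-1}C\subset\Omega$. For $(s,g)$ near $(0,p)$ we have $s.g\neq\infty$, and
\[ \Phi(s,g)=u(s)\,g\,u(s.g)^{-1} \]
fixes $0$, so it lies in $P$. Since $\Phi(0,p)=p$ and conjugation by $a_t$ contracts $N$, we have $a_t\Phi(s,g)a_{-t}\to\ell$ as $(s,g)\to(0,p)$ and $t\to\infty$. Thus there are $\eps,T>0$ and a neighborhood $V$ of $p$ such that for all $s\in B_{3\eps}$, $g\in V$ and $t\ge T$:
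\begin{enumerate}[(a)]
\item $a_t\Phi(s,g)a_{-t}\in W$;
\item the derivative of $s\mapsto s.g$ has norm at most $1/4$ and determinant at least $1/c$.
\end{enumerate}
Shrink $V$ so that $|0.g|<\eps/4$ for $g\in V$. By (b), the injective map $s\mapsto s.g$ then sends $B_{3\eps}$ into $B_\eps$.

For $\mu$-a.e.\ $x$ there are $t\ge T$ and $g\in V$ fixing $a_{-t}x$. For $s\in B_{3\eps}$ this gives
\[ u(e^ts)x=a_tu(s)g\,a_{-t}x=\big(a_t\Phi(s,g)a_{-t}\big)\,u\big(e^t(s.g)\big)x. \]
By (a), $u(e^ts)x\in C$ implies $u(e^t(s.g))x\in\Omega$. Changing variables and using (b),
\[ \theta_C(x,3\eps e^t)\le c\,\theta_\Omega(x,\eps e^t). \]
Lemma~\ref{lem:compare} yields $\mu(C)\le c\,\mu(\Omega)$. As $c$ depends on neither $C$ nor $\Omega$, regularity of $\mu$ gives $\mu\le c\,\ell.\mu$. The measure $\ell.\mu$ is $U$-invariant and ergodic because $\ell$ normalizes $U$, so the $U$-invariant density $d\mu/d(\ell.\mu)$ is a positive constant.
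\end{proof}

\section{The Folding Map}\label{sec:fold}

Write $\hgt(z)$ for the last coordinate of $z\in\Hd$, and $|z|$ for its Euclidean norm. Under iteration of $p\in P_+$, a point close to the repelling fixed point rises for some number $j$ of steps and then descends towards $0$. After about $2j$ steps it is back at its original height. The folding map stops it a fixed number of steps later.

\begin{lemma}\label{lem:fold}
Let $Q\subset P_+$ be compact and let $0<\eps<R$. There is $c_0\ge1$ such that for every $p\in Q$ there is a map
\[ F:\{z\in\Hd:|z|<R\}\to\{z\in\Hd:|z|<\eps\} \]
with the following properties:
\begin{enumerate}[(1)]
\item $F(z)=z.p^{i(z)}$ for an integer-valued Borel function $i$;
\item $F$ is at most two-to-one;
\item $c_0^{-1}\le\hgt(F(z))/\hgt(z)\le c_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The constants implied by $\asymp$ depend only on $Q$, $\eps$ and $R$. In the coordinate $\iota(z)$, the element $p=nma_\tau$ is a Euclidean similarity of the half-space, with ratio $\lambda=e^\tau>1$ and a fixed point $q\in\R^{d-1}$. Both depend continuously on $p$, so $|q|$, $\lambda$ and $(\lambda-1)^{-1}$ are bounded on $Q$. Put $\sigma(z)=|\iota(z)-q|>0$. Since $\hgt(\iota(z))=\hgt(z)/|z|^2$,
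\begin{equation}\label{eq:scale}
\sigma(z.p)=\lambda\,\sigma(z),\qquad \frac{\hgt(z.p)}{|z.p|^2}=\lambda\,\frac{\hgt(z)}{|z|^2}.
\end{equation}
Moreover $\sigma(z)$ differs from $|z|^{-1}$ by at most $|q|$, so
\begin{equation}\label{eq:size}
|z|^{-1}\asymp\max\{1,\sigma(z)\}\qquad\text{for }|z|<R.
\end{equation}

Fix $k\in\N$ with $\lambda^k>|q|+1/\eps$ for all $p\in Q$. Given $z$, let $j\ge0$ be the least integer with $\lambda^j\sigma(z)\ge1$, and define
\[ F(z)=z.p^{k+2j}. \]
Then $\sigma(F(z))=\lambda^{k+j}\cdot\lambda^j\sigma(z)\ge\lambda^k$, and hence $|F(z)|<\eps$.

If $j\ge1$, then $1\le\lambda^j\sigma(z)<\lambda$. So $\sigma(F(z))\in[\lambda^{k+j},\lambda^{k+j+1})$, and $F(z)$ determines $j$. Thus $F$ is injective on $\{j\ge1\}$ as well as on $\{j=0\}$, which proves (2).

In both cases $\lambda^j\sigma(z)\asymp\max\{1,\sigma(z)\}$. Applying \eqref{eq:size} to $F(z)$ and to $z$, we get
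$|F(z)|^{-1}\asymp\sigma(F(z))\asymp\lambda^j|z|^{-1}$. By \eqref{eq:scale},
\[ \frac{\hgt(F(z))}{\hgt(z)}=\lambda^{k+2j}\,\frac{|F(z)|^2}{|z|^2}\asymp1. \qedhere\]
\end{proof}

Fix a point $o$ of $K\backslash X=\Hd/\Gamma$. The sets $X_D=\{x\in X:\dist(Kx,o)\le D\}$, $D\geq0$, are compact and exhaust $X$.

\begin{lemma}\label{lem:visits}
Let $Q\subset P_+$ be compact and let $0<\eps<R$. There is $c>0$ such that whenever $x'\in X$ is fixed by an element of $Q$ and $t,D\ge0$,
\[ \Leb\{s\in B_R: a_tu(s)x'\in X_D\}\le c\,\Leb\{s\in B_\eps: a_tu(s)x'\in X_{D+c}\}. \]
\end{lemma}

\begin{proof}
Let $p\in Q$ fix $x'$, and take $c_0$ and $F$ from Lemma~\ref{lem:fold} with $R+2$ in place of $R$. The function $\rho(Kg)=\dist(Kgx',o)$ on $\Hd$ is $1$-Lipschitz and $p$-invariant, so $\rho\circ F=\rho$. Put $\eta=e^{-t}\le 1$. By \eqref{eq:model}, $a_tu(s)x'\in X_D$ if and only if $\rho(s,\eta)\le D$. It therefore suffices to compare
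\[ E=\{s\in B_R:\rho(s,\eta)\le D\},\qquad E'=\{s\in B_\eps:\rho(s,\eta)\le D+\log(4c_0)\}. \]
The hyperbolic distance from $(s,y)$ to $(s,\eta)$ is $|\log(y/\eta)|$, so property (3) gives
\[ F\big(E\times[\eta,2\eta]\big)\subset E'\times[\eta/c_0,\,2c_0\eta]. \]
By (1) and (2), $F$ is piecewise isometric and at most two-to-one. Comparing hyperbolic volumes and cancelling the factor $\eta^{1-d}$, we obtain
\[ \Leb(E)\int_1^2y^{-d}\,dy\le2\Leb(E')\int_{1/c_0}^{2c_0}y^{-d}\,dy. \]
The lemma follows, with $c$ depending only on $c_0$ and $d$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{prop:recenter}]
Suppose $\hat h\notin\cS_\mu$. Choose an open neighborhood $W$ of $\hat h$ whose closure is compact and disjoint from $\cS_\mu$. The sets $Y_T=Y_T(W)$ of \eqref{eq:Y} decrease to a null set as $T\to\infty$, because $\cS_x$ meets $\overline W$ for every $x$ in their intersection.

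By continuity, there are a compact neighborhood $V$ of $h$ and $\eps>0$ such that $\hat g$ is defined for $g\in V$ and
\begin{equation}\label{eq:W}
u(s)\,\hat g\,u(-s)\in W\qquad\text{for all }g\in V,\ s\in B_\eps.
\end{equation}
Take $R>\eps+\max_{g\in V}|b_g|$. Let $c$ be the constant of Lemma~\ref{lem:visits} for $Q=\{\hat g:g\in V\}$ and the radii $\eps$ and $4R$.

Fix $D,T\ge0$. Since $h\in\cS_\mu$, for $\mu$-a.e.\ $x$ there are $t\ge T$ and $g\in V$ fixing $a_{-t}x$. Then $\hat g$ fixes $x'=u(b_g)a_{-t}x$. Parametrize the $U$-orbit of $x$ by
\[ x_s=a_tu(s)x'=u\big(e^t(b_g+s)\big)x. \]
The point $a_{-t}x_s$ is fixed by $u(s)\hat gu(-s)$, so \eqref{eq:W} shows that $x_s\in Y_T$ for all $s\in B_\eps$. Since $B_{3R}\subset b_g+B_{4R}$ and $b_g+B_\eps\subset B_R$, Lemma~\ref{lem:visits} gives
\begin{align*}
\theta_{X_D}(x,3Re^t)&\le e^{(d-1)t}\Leb\{s\in B_{4R}:x_s\in X_D\}\\
&\le c\,e^{(d-1)t}\Leb\{s\in B_\eps:x_s\in X_{D+c}\}\\
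&\le c\,\theta_{X_{D+c}\cap Y_T}(x,Re^t).
\end{align*}
By Lemma~\ref{lem:compare},
\[ \mu(X_D)\le c\,\mu(X_{D+c}\cap Y_T). \]
The constant $c$ does not depend on $T$, and $\mu(X_{D+c})<\infty$. Letting $T\to\infty$ gives $\mu(X_D)=0$ for every $D$, contradicting $\mu\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h\in\cS_\mu$ with $\alpha(h)\ne e$. Then $h$ is hyperbolic and $b_h\neq\infty$. By Proposition~\ref{prop:recenter}, $\hat h\in\cS_\mu\cap P_+$, and by Proposition~\ref{prop:special}, $\alpha(h)=\alpha(\hat h)\in H_\mu$.
\end{proof}

\begin{rem}
Nothing was assumed about the repelling fixed point of $h$. When that point is $0$, the argument of \cite[\S4]{LL} (arXiv version) passes from $h$ to $h^{-1}$. For $d\ge4$ this reduction needs further justification. If $\alpha(h)$ acts as $e^{-\tau}O$, then $\alpha(h^{-1})$ acts as $e^{-\tau}JO^{-1}J$, where $J$ is the reflection in $b_h^\perp$. These maps coincide for $d\le3$, but in higher dimension they need not commute. The proof above covers this case along with the others.
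\end{rem}

\section{A Consequence of the Main Theorem}\label{sec:cor}

The applications in \cite[\S5]{LL} use only the statement of Theorem~\ref{thm:main}. We recall the deduction of the one quoted in the introduction.

\begin{proof}[Proof of Corollary~\ref{cor:inj}]
If the second alternative fails, there are a point $x$ with $\cS_x=\cS_\mu$, times $t_i\to\infty$, and non-trivial elements $g_i\in\Gamma_{a_{-t_i}x}$ lying in a compact subset of $G$. Let $h\in\cS_\mu$ be a limit point of $(g_i)$. Translation length is the logarithm of the spectral radius, so it is continuous, and $h$ is hyperbolic. Replacing $h$ by $h^{-1}\in\cS_\mu$ if necessary, we have $b_h\ne\infty$. Then $\alpha(h)$ is a hyperbolic element of $H_\mu$.
\end{proof}

\end{document}
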